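\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Weak Fano weighted blow-ups and Sarkisov links\\
centred at points of smooth Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}
\newtheorem{Construction}[Definition]{Construction}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Claim}[Definition]{Claim}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
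\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\maketitle

\begin{abstract}
We determine the weights of the divisorial contractions from a weak Fano
threefold to a point of a smooth Fano threefold of Picard number $1$.
There are $65$ types, $20$ of them over $\bP^3$, and a very general
contraction to a point initiates a Sarkisov link exactly when it has one of
these types.
\end{abstract}

\section{Introduction}\label{sec:intro}
A birational map from a Fano threefold $X$ of Picard number $1$ to a Mori fibre
space decomposes into Sarkisov links (\cite{Co95}), and the first link is
determined by a divisorial contraction $f \colon Y \to X$.
It is therefore a basic problem to decide which contractions initiate a link.
This paper treats the case where $X$ is smooth and the centre of $f$ is a point.

By a theorem of M.\@ Kawakita (\cite{Ka01}), such an $f$ is a weighted blow-up
with weights $(1,a,b)$ in some local coordinates.
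The global geometry of $Y$ depends on the higher jets of these coordinates.
Even on $\bP^3$ they cannot in general be taken linear.
We prove the following theorem.

\begin{Theorem}\label{th:intro}
\textup{(See \textbf{Theorem \ref{th:main}}.)}
Fix one of the $17$ families of smooth Fano threefolds $X$ of Picard number $1$,
and coprime positive integers $a \le b$. The following are equivalent.

\smallskip
\noindent \textup{(\ref{th:intro}.1)}
Some weighted blow-up with weights $(1,a,b)$ of some member of the family
is weak Fano.\\
\textup{(\ref{th:intro}.2)}
A very general such blow-up initiates a Sarkisov link.\\
\textup{(\ref{th:intro}.3)}
$(a+b)^3 < ab(-K_X)^3$, and we are in none of the following six cases:
$X=\bP^3$ and $(a,b)=(1,6)$ or $(7,8)$;
$X$ is a del Pezzo threefold of degree $\delta \in \{2,3,4,5\}$ and
$(a,b)=(\delta-1,\delta)$.
\end{Theorem}

We also give a numerical criterion for a very general weighted blow-up at
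several points to be weak Fano (Theorem \ref{th:several}).

The difficulty is to control all curves on $Y$ without having equations for $Y$.
We choose the coordinates so that $yz=x^{a+b}$ defines an anticanonical K3
surface whose divisor class group is generated by its polarization.
Every curve on this surface satisfies one elementary inequality.
That inequality yields both the existence of the links and their non-existence
for all the other weights.

K.\@ Takeuchi studied the links given by the ordinary blow-up of a point
(\cite{Ta89}).
T.\@ D.\@ Guerreiro classified the toric weighted blow-ups of $\bP^3$, leaving the
non-toric ones aside (\cite{Gu22}, see also \cite{BBK22}).
A toric one is weak Fano only for $(a,b)=(1,1)$, $(1,2)$, $(1,3)$, and initiates a
link only for $(a,b)=(1,1)$, $(1,2)$, $(2,3)$, $(2,5)$.
Theorem \ref{th:intro} gives twenty pairs on $\bP^3$.
The corresponding problem for smooth curves in $\bP^3$ was solved by J.\@ Blanc and
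S.\@ Lamy (\cite{BL12}). The idea of testing nefness on a K3 surface with a
prescribed Picard lattice is used there and in \cite{ACM17}.
Weighted blow-ups adapted to a singular quartic surface appear in \cite{ACM23}.
Near the blown-up point, our K3 surface is a special surface in the sense of
\cite[Section 6]{Ka02}: it has a singularity of type $A$, and its multiplicity
along the exceptional divisor equals the discrepancy.


\section{Statement of Theorems}\label{sec:state}
The ground field is $\bC$.
Throughout the paper $X$ is a smooth Fano threefold with $\Pic X=\bZ H$, where $H$
is ample. We write
\begin{align*}
-K_X=rH, \qquad \delta=H^3, \qquad V=(-K_X)^3=r^3\delta .
\end{align*}
These threefolds form $17$ irreducible families (\cite{IP99}, \cite{Mu02}):
$\bP^3$ with $(r,\delta)=(4,1)$, the quadric with $(r,\delta)=(3,2)$,
the del Pezzo threefolds with $r=2$ and $1 \le \delta \le 5$,
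and those with $r=1$ and $\delta=2,4,\ldots,18,22$.
In particular $r \le 4$, $V \le 64$, and $r\delta$ is even.

A threefold $Y$ is \textit{weak Fano} if $-K_Y$ is nef and big.
A \textit{divisorial contraction} is the contraction of a $K$-negative extremal
ray, of divisorial type, on a $\bQ$-factorial terminal threefold.

\begin{Definition}\label{def:link}
A divisorial contraction $f \colon Y \to X$ \textit{initiates a Sarkisov link} if
there is a sequence $Y \dashrightarrow Y'$, possibly empty, of antiflips, flops and
flips of projective $\bQ$-factorial terminal threefolds such that $Y'$ has a
divisorial contraction or a Mori fibre structure other than $f$.
\end{Definition}

The local structure of $f$ is known.

\begin{Theorem}\label{th:Kawakita}
\textup{(\cite{Ka01}.)}
A divisorial contraction in dimension $3$ whose centre is a smooth point is the
weighted blow-up with $\wt(x,y,z)=(1,a,b)$, for some local coordinates $x,y,z$ and
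some coprime positive integers $a \le b$.
\end{Theorem}

Conversely, every such weighted blow-up is a divisorial contraction.
It depends only on a finite jet of the coordinates, so analytic coordinates may be
used.

\begin{Notation}\label{not:basic}
(\ref{not:basic}.1)
For positive integers $a \le b$ and an integer $k \ge 0$, we put
\begin{align*}
n=a+b, \qquad \theta=\frac{n^2}{ab} \ge 4, \qquad
\ell(k)=k+\sum_{j \ge 1}(k-ja)_+ +\sum_{j \ge 1}(k-jb)_+ ,
\end{align*}
where $u_+=\max\{u,0\}$.
For a pair $(a_i,b_i)$ we write $n_i,\theta_i,\ell_i$.\\
(\ref{not:basic}.2)
Let $f \colon Y \to X$ be a weighted blow-up at distinct points $P_1,\ldots,P_m$,
with weights $(1,a_i,b_i)$ and exceptional divisors $E_i$.
The pull-back of $H$ is again denoted by $H$. Then
\begin{align*}
-K_Y=rH-\sum n_iE_i, \qquad E_i^3=\frac{1}{a_ib_i}, \qquad
(-K_Y)^3=V-\sum n_i\theta_i .
\end{align*}
We omit the index $i$ when $m=1$.\\
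(\ref{not:basic}.3)
The \textit{type} of $f$ consists of the family of $X$ and the weights.
The choices of $X$, of the points and of the jets of coordinates for a given type
form an irreducible moduli stack.
\textit{Very general} means outside countably many proper closed subsets of it.
\end{Notation}

\begin{Theorem}\label{th:main}
Fix a family and coprime positive integers $a \le b$.
For the weighted blow-ups $f \colon Y \to X$ of this type at one point, the
following are equivalent.

\smallskip
\noindent \textup{(\ref{th:main}.1)} Some $Y$ is weak Fano.\\
\textup{(\ref{th:main}.2)} A very general $Y$ is weak Fano.\\
\textup{(\ref{th:main}.3)} A very general $f$ initiates a Sarkisov link.\\
\textup{(\ref{th:main}.4)} The type is one of the $65$ in the following table,
whose entries are the values of $b$.
\begin{center}
\upshape
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$r$ & $\delta$ & $a=1$ & $a=2$ & $a=3$ & $a=4$ & $a=5$ & $a=6$\\
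\hline
4 & 1 & 1,2,3,4,5 & 3,5,7 & 4,5,7,8 & 5,7,9 & 6,7,8,9 & 7\\
3 & 2 & 1,2,3,4,5 & 3,5,7 & 4,5,7 & 5,7 & 6,7 & 7\\
\hline
2 & 5 & 1,2,3,4 & 3,5 & 4,5 & & &\\
2 & 4 & 1,2,3,4 & 3 & & & &\\
2 & 3 & 1,2,3 & & & & &\\
2 & 2 & 1 & & & & &\\
\hline
1 & 22 & 1,2,3 & 3 & & & &\\
1 & 14,16,18 & 1,2 & & & & &\\
1 & 10,12 & 1 & & & & &\\
\hline
\end{tabular}
\end{center}
\end{Theorem}

\begin{Remark}\label{rem:main}
(\ref{rem:main}.1)
The inequality $n\theta<V$ forces $n \le 15$.
Listing its coprime solutions gives the table together with the six cases in
(\ref{th:intro}.3). We call these six types \textit{exceptional}.\\
(\ref{rem:main}.2)
The classification of the weak Fano types involves no generality assumption, but
(\ref{th:main}.3) does.
A special blow-up which is not weak Fano may still initiate a link, beginning with
an antiflip. The toric blow-up of $\bP^3$ with weights $(1,2,5)$ is an example.
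We do not classify such links.
\end{Remark}

For several points the answer takes the following form.

\begin{Definition}\label{def:perm}
A tuple of integers $(d;k_1,\ldots,k_m)$ with $d \ge 1$ and $k_i \ge 0$ is
\textit{permissible} if $2\sum \ell_i(k_i) \le r\delta d^2+2$.
\end{Definition}

\begin{Theorem}\label{th:several}
Fix a family and pairs of coprime positive integers $a_i \le b_i$ $(1 \le i \le m)$.
For the weighted blow-ups $Y \to X$ of this type, the following are equivalent.

\smallskip
\noindent \textup{(\ref{th:several}.1)} Some $Y$ is weak Fano.\\
\textup{(\ref{th:several}.2)} A very general $Y$ is weak Fano.\\
\textup{(\ref{th:several}.3)}
$\sum n_i\theta_i<V$, and $\sum k_i\theta_i \le r^2\delta d$ for every permissible
tuple with $d<r$ and $k_i \le n_i$ for all $i$.
\end{Theorem}

Condition (\ref{th:several}.3) consists of finitely many inequalities.
For $r=1$ it says only that $(-K_Y)^3>0$.


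\section{Counting of Monomials}\label{sec:count}
This section collects the numerical facts that we need.
Here and in Section \ref{sec:first}, $a$ and $b$ need not be coprime unless we say so.
By its definition, $\ell(k)$ is strictly increasing in $k$ and non-increasing in
$a$ and in $b$.
The number $\theta=2+b/a+a/b$ is increasing in $b/a$.

\begin{Lemma}\label{lem:ell}
\textup{(\ref{lem:ell}.1)}
$2\ell(k)$ is the minimum of $\sum_{j=1}^n(c_j-c_{j-1})^2$ over the sequences of
integers with $c_0=c_n=0$ and $c_a=k$.\\
\textup{(\ref{lem:ell}.2)}
$\theta k^2/n \le 2\ell(k) \le \theta k^2/n+n/4$.
The first inequality is an equality if $ab$ divides $k$.\\
\textup{(\ref{lem:ell}.3)}
If $k \le n$, then $\dim_\bC \cO_X/f_*\cO_Y(-kE)=\ell(k)$.
\end{Lemma}

\begin{proof}
Write $k=qa+\rho$ with $0 \le \rho<a$.
The sum of the squares of $a$ integers with sum $k$ is smallest when $\rho$ of them
equal $q+1$ and the others equal $q$. This minimum is
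\begin{align*}
aq^2+\rho(2q+1)=k+2\sum_{j \ge 1}(k-ja)_+=\frac{k^2}{a}+\frac{\rho(a-\rho)}{a},
\end{align*}
and $0 \le \rho(a-\rho)/a \le a/4$.
We add the same formula for $b$ and use $1/a+1/b=\theta/n$.
This gives (\ref{lem:ell}.1) and (\ref{lem:ell}.2).

The colength in (\ref{lem:ell}.3) is the number of monomials in $x,y,z$ of weight
less than $k$. If $k \le n$, none of them is divisible by $yz$.
The three terms of $\ell(k)$ count those of the forms $x^i$, $x^iy^j$ and $x^iz^j$
with $j \ge 1$.
\end{proof}

\begin{Lemma}\label{lem:effective}
Let $(d;k_1,\ldots,k_m)$ be permissible, with $d<r$ and $k_i \le n_i$ for all $i$.
Then $|dH-\sum k_iE_i|$ is non-empty on every $Y$ of the given type.
\end{Lemma}

\begin{proof}
For $0<d<r$ we have $h^0(X,dH)=r\delta d^2/2+2$.
Indeed, this dimension is $4,10,20$ on $\bP^3$, it is $5,14$ on the quadric, and it
is $\delta+2$ when $r=2$.
By (\ref{lem:ell}.3) we impose at most $\sum\ell_i(k_i) \le r\delta d^2/2+1$ linear
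conditions.
\end{proof}

The next two lemmas concern the case $m=1$.

\begin{Lemma}\label{lem:large}
Assume that $n\theta \ge V$. If $(d;k)$ is permissible and $k/d>n/r$, then $d<r$,
$k \le n$, and $r$ does not divide $n$.
\end{Lemma}

\begin{proof}
Put $j=rk-dn \ge 1$. By (\ref{lem:ell}.2),
\begin{align*}
r\delta d^2+2 \ge \frac{\theta(dn+j)^2}{nr^2}
>\frac{d^2n\theta+2dj\theta}{r^2} \ge r\delta d^2+\frac{8dj}{r^2}.
\end{align*}
Hence $dj<r^2/4 \le r$, so that $d<r$ and $0<j<r$.
It follows that $r$ does not divide $n$, and that $k=(dn+j)/r<n+1$.
\end{proof}

\begin{Lemma}\label{lem:nonzero}
Assume that $a,b$ are coprime and that $n\theta<V$.
Then $k\theta \neq r^2\delta d$ for every permissible $(d;k)$.
\end{Lemma}

\begin{proof}
Suppose that $k\theta=r^2\delta d$.
Since $n$ is coprime to $ab$, there is a positive integer $\mu$ with $k=ab\mu$ and
$\mu n^2=r^2\delta d$.
From $n\theta<V$ we get $k>dn/r$. Thus (\ref{lem:ell}.2) gives
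\begin{align*}
2\ell(k)=nab\mu^2=\frac{k}{n}\,r^2\delta d>r\delta d^2 .
\end{align*}
As $r\delta$ is even and $(d;k)$ is permissible, we obtain
$nab\mu^2=r\delta d^2+2$.

A prime factor of $n$ divides $r\delta d$, and hence divides $2$.
If $4$ divides $n$, then $r\delta d^2 \equiv 2 \pmod 4$, which is incompatible with
$16 \mid r^2\delta d$.
So $n=2$ and $\mu=r^2\delta d/4$, and the equation becomes
$r\delta d^2(V-8)=16$.
Now $V>8$. If $r=1$, then $r\delta \ge 10$ and $V-8 \ge 2$.
If $r \ge 2$, then $r\delta \ge 4$ and $V-8 \ge 8$.
Both contradict the last equation.
\end{proof}


\section{First Step: Anticanonical K3 Surfaces}\label{sec:first}
We construct particular blow-ups on which nefness can be tested.

\begin{Proposition}\label{prop:K3}
Fix a family and integers $n_1,\ldots,n_m \ge 2$ with $\sum n_i \le 18$.
Then there are a member $X$ and a surface $S \in |-K_X|$ with the following
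properties.

\smallskip
\noindent \textup{(\ref{prop:K3}.1)}
$S$ has exactly $m$ singular points $P_i$, and $P_i$ is of type $A_{n_i-1}$.\\
\textup{(\ref{prop:K3}.2)}
The minimal resolution $\widetilde S$ is a K3 surface, and $\Pic \widetilde S$ is
generated by the exceptional curves and the pull-back $h$ of $H$.
\end{Proposition}

We use Mukai's description of K3 surfaces of low genus.
Let $h$ be a primitive nef class on a K3 surface with $h^2=2g-2>0$.
It is \textit{Brill--Noether general} if $h^0(M)h^0(h-M)<g+1$ for every class
$M \neq 0,h$.

\begin{Theorem}\label{th:Mukai}
\textup{(\cite{Mu02}, see also \cite{GLT15}.)}
The projective model $S \subset \bP^g$ defined by a Brill--Noether general class
is as follows.

\smallskip
\noindent \textup{(\ref{th:Mukai}.1)}
For $g=6$, a complete intersection of a quadric and four hyperplanes in the cone
over $\Gr(2,5) \subset \bP^9$.\\
\textup{(\ref{th:Mukai}.2)}
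For $7 \le g \le 10$, a complete intersection of hyperplanes in Mukai's homogeneous
variety $\Sigma_g$.\\
\textup{(\ref{th:Mukai}.3)}
For $g=12$, a hyperplane section of a smooth Fano threefold of Picard number $1$
with $(r,\delta)=(1,22)$.
\end{Theorem}

\begin{proof}[Proof of Proposition \textup{\ref{prop:K3}}]
Define $g$ by $2g-2=r\delta$, and consider the even hyperbolic lattice
\begin{align*}
\Lambda=\bZ h \oplus A_{n_1-1} \oplus \cdots \oplus A_{n_m-1}, \qquad h^2=2g-2,
\end{align*}
where the root lattices are negative definite.
Its rank is $1+\sum n_i-m$, and its discriminant group has at most $m+1$ generators.
The sum of these two numbers is less than $22$.
Therefore $\Lambda$ embeds primitively into the K3 lattice
(\cite[Corollary 1.12.3]{Ni79}).
By the surjectivity of the period map, there is a K3 surface $\widetilde S$ with
$\Pic\widetilde S \cong \Lambda$.
After applying reflections and a sign, we may assume that $h$ is nef.

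The $(-2)$-curves orthogonal to $h$ form a basis of
$h^\perp=\bigoplus A_{n_i-1}$.
Contracting them, we obtain a surface $S$ satisfying (\ref{prop:K3}.1), with
$\Cl S=\bZ h$.
Every curve on $S$ has degree divisible by $2g-2$, and every member of $|h|$ on $S$
is integral.

By \cite{SD74}, the system $|h|$ is free, and it embeds $S$ when $g \ge 3$.
For $g=2$ the surface $S$ is a sextic in $\bP(1,1,1,3)$.
For $g=3,4,5$ it is a complete intersection of type $(4)$, $(2,3)$, $(2,2,2)$
respectively.
If $h$ is a sum of two non-zero effective classes on $\widetilde S$, then one of
them, say $M$, is exceptional over $S$.
Then $h^0(M)=1$, and $h^0(h-M)<g+1$ because $|h|$ is free.
So $h$ is Brill--Noether general, and Theorem \ref{th:Mukai} applies.

\begin{Claim}\label{cl:smooth}
If $g=4$, the quadric containing $S$ is smooth.
If $g=6$, then $S$ is a quadric section of a smooth threefold
$\Gr(2,5) \cap \bP^6$.
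\end{Claim}

\begin{proof}[Proof of Claim \textup{\ref{cl:smooth}}]
All hyperplane sections of $S$ are integral, so no curve on $S$ lies in a linear
subspace of codimension $2$.
In particular $S$ is not covered by a one-parameter family of linear subspaces of
codimension at least $2$.
A singular quadric in $\bP^4$ is covered by a one-parameter family of planes.
This settles $g=4$.

Let $g=6$. The surface $S$ avoids the vertex of the cone, since it would have
embedding dimension at least $5$ there.
If its linear span contained the vertex, then $S$ would be a double cover of a
linear section of $\Gr(2,5)$ of dimension $2$.
Every such section contains a line, because a general one does.
This would give a curve of degree at most $2$ on $S$.
Hence $S$ is a quadric section of a threefold $W=\Gr(2,5) \cap \bP^6$.

If $W$ is singular, some hyperplane containing $\bP^6$ is tangent to $\Gr(2,5)$.
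It is then given by a decomposable form $\alpha\wedge\beta$, and it cuts out the
union of the quadric fourfolds $\Gr(2,\ker(\lambda\alpha+\mu\beta))$ for
$(\lambda:\mu) \in \bP^1$.
Each of them spans a $\bP^5$, which is not contained in $\bP^6$ because $\dim W=3$.
So $S$ is covered by a one-parameter family of linear subspaces of codimension at
least $2$, a contradiction.
\end{proof}

This provides $X$ for $(r,\delta)=(3,2)$ and $(2,5)$.
We already have $X$ for $(r,\delta)=(4,1)$ and $(1,22)$.

Next let $(r,\delta)=(2,4)$, or let $r=1$ and $3 \le g \le 10$.
In these cases $S$ is a complete intersection $F_1=\cdots=F_c=0$ in a smooth
projective variety, with $\deg F_c=r \le \deg F_j$ for all $j$.
The variety is $\bP^5$ when $r=2$. When $r=1$ it is $\bP^{g+1}$ for $g \le 5$,
$\Gr(2,5)$ for $g=6$, and $\Sigma_g$ otherwise.
We define $X$ by
\begin{align*}
F_j+\varphi_jF_c=0 \qquad (1 \le j<c),
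\end{align*}
where $\varphi_j$ is a general form of degree $\deg F_j-r$.
Then $S$ is the divisor $F_c=0$ on $X$.
Hence $X$ is smooth at the smooth points of $S$, and it is smooth outside $S$ by
Bertini's theorem.
At the hypersurface singularity $P_i$, the differentials $dF_1,\ldots,dF_c$ span a
space of dimension $c-1$.
So the $dF_j+\varphi_j(P_i)dF_c$ are independent for general $\varphi_j$, and $X$ is
smooth at $P_i$ too.

Finally let $(r,\delta)=(1,2)$, $(2,1)$ or $(2,2)$.
Then $S$ is a hypersurface $F=0$ in $\bP(1,1,1,3)$ or in $\bP^3$.
We add a variable $w$ of weight $r$ and define $X$ by $F+w\varphi=0$ with $\varphi$
general. It avoids the singular points of the ambient space, and it is smooth for
the same three reasons.

In each case $X$ is the standard model of the required family, and
$S \in |rH|$.
\end{proof}

\begin{Construction}\label{constr:Y}
Let weights $(1,a_i,b_i)$ with $\sum n_i \le 18$ be given, and take $S \subset X$ as
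in Proposition \ref{prop:K3}.

\smallskip
\noindent (\ref{constr:Y}.1)
At each $P_i$, choose coordinates on $X$ in which $S$ is $yz=x^{n_i}$.\\
(\ref{constr:Y}.2)
Let $Y_0 \to X$ be the weighted blow-up with $\wt(x,y,z)=(1,a_i,b_i)$ at $P_i$.\\
(\ref{constr:Y}.3)
Let $S_0 \subset Y_0$ be the strict transform of $S$, and put $e_i=E_i|_{S_0}$.
\end{Construction}

\begin{Proposition}\label{prop:curves}
\textup{(\ref{prop:curves}.1)}
$S_0$ is a normal member of $|-K_{Y_0}|$, and each $e_i$ is an integral curve.\\
\textup{(\ref{prop:curves}.2)}
Every other integral curve $C \subset S_0$ is linearly equivalent to
$dh-\sum k_ie_i$ for a permissible tuple $(d;k_1,\ldots,k_m)$, and
\begin{align*}
H \cdot C=r\delta d, \qquad E_i \cdot C=\frac{k_i\theta_i}{n_i}, \qquad
-K_{Y_0} \cdot C=r^2\delta d-\sum k_i\theta_i .
\end{align*}
\end{Proposition}

\begin{proof}
(\ref{prop:curves}.1)
We work over one point and omit its index.
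The equation $yz=x^n$ has weight $n$, so $S_0$ is anticanonical.
In the three orbifold charts of the blow-up, $S_0$ is given by $y'z'=1$, by
$z'=x'^n$ and by $y'=x'^n$.
Thus $S_0$ is locally a finite quotient of a smooth surface, and it is normal.
The curve $e$ is $(yz=x^n) \subset \bP(1,a,b)$. It is irreducible, and the first
chart shows that it is reduced.

\smallskip
\noindent (\ref{prop:curves}.2)
Number the exceptional curves $e_{i,1},\ldots,e_{i,n_i-1}$ of $\widetilde S$ over
$P_i$ so that $e_{i,j}$ is the toric valuation of $yz=x^{n_i}$ with values
$(1,j,n_i-j)$ on $(x,y,z)$.
Then $e_i$ is the valuation $e_{i,a_i}$.
So $S_0$ is obtained from $\widetilde S$ by contracting the other $e_{i,j}$.

By (\ref{prop:K3}.2), the strict transform $\widetilde C$ has class
$dh-\sum c_{i,j}e_{i,j}$ with integers $c_{i,j}$ and $d \ge 1$.
Put $c_{i,0}=c_{i,n_i}=0$ and $k_i=c_{i,a_i}$.
Since $\widetilde C \cdot e_{i,j} \ge 0$, each sequence $(c_{i,j})_j$ is concave,
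and so $k_i \ge 0$.
On a K3 surface $\widetilde C^2 \ge -2$. With (\ref{lem:ell}.1) this gives
\begin{align*}
r\delta d^2+2 \ge \sum_{i,j}(c_{i,j}-c_{i,j-1})^2 \ge 2\sum_i\ell_i(k_i).
\end{align*}
Pushing forward, we get $C \sim dh-\sum k_ie_i$.
The intersection numbers follow from $h^2=r\delta$ and
$e_i^2=E_i^2 \cdot S_0=-\theta_i/n_i$.
\end{proof}

The following lemma carries information from one blow-up to a very general one.

\begin{Lemma}\label{lem:general}
Fix a weighted blow-up $Y_1$, and let $Y$ be a very general one of the same type.

\smallskip
\noindent \textup{(\ref{lem:general}.1)}
A rational combination of $H$ and the $E_i$ which is nef on $Y_1$ is nef on $Y$.\\
\textup{(\ref{lem:general}.2)}
Let $d \ge 1$ and $k_i \ge 0$. If $|dH-\sum k_iE_i|$ is empty on $Y_1$, then it is
empty on $Y$.
\end{Lemma}

\begin{proof}
The blow-ups of a fixed type vary in flat projective families, in which $H$ and the
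$E_i$ are $\bQ$-Cartier.
Ampleness is an open condition, and a nef class is a limit of a sequence of ample
classes. This proves (\ref{lem:general}.1).

The sections in (\ref{lem:general}.2) form the kernel of the restriction map from
$H^0(X,dH)$ to a subscheme of fixed finite length.
In a family this is a map of vector bundles, so its injectivity is an open
condition. There are only countably many classes to consider.
\end{proof}


\section{Weak Fano Case}\label{sec:weak}
In this section we prove Theorem \ref{th:several} and the following part of
Theorem \ref{th:main}.

\begin{Proposition}\label{prop:weak}
Conditions \textup{(\ref{th:main}.1)}, \textup{(\ref{th:main}.2)} and
\textup{(\ref{th:main}.4)} are equivalent, and they imply
\textup{(\ref{th:main}.3)}.
\end{Proposition}

We begin by bounding the curves which could violate nefness.
If $\sum n_i\theta_i<V$, then $\sum n_i<V/4 \le 16$, so
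Construction \ref{constr:Y} is available.

\begin{Lemma}\label{lem:bound}
Assume that $\sum n_i\theta_i<V$.
Let $C \sim dh-\sum k_ie_i$ be a curve as in \textup{(\ref{prop:curves}.2)} with
$-K_{Y_0} \cdot C<0$. Then the following hold.

\smallskip
\noindent \textup{(\ref{lem:bound}.1)} $d<r$.\\
\textup{(\ref{lem:bound}.2)} $k_i \le n_i$ for all $i$.
\end{Lemma}

\begin{proof}
(\ref{lem:bound}.1)
Put $\lambda=\sum\ell_i(n_i)$. By (\ref{lem:ell}.2),
\begin{align*}
2\lambda \le \sum n_i\theta_i+\frac14\sum n_i<V+4 .
\end{align*}
Since $V$ is even, $\lambda \le V/2+1$.
We have $h^0(-K_X)=V/2+3$, so $h^0(-K_{Y_0}) \ge V/2+3-\lambda$ by
(\ref{lem:ell}.3).
Hence $|-K_{Y_0}|$ cuts out on $S_0$ a linear system of projective dimension at
least $V/2+1-\lambda \ge 0$.
Each member $D \sim rh-\sum n_ie_i$ of this system is negative on $C$, and therefore
contains $C$. Intersecting with $h$ gives $d \le r$.

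Suppose that $d=r$. Then $D-C$ is supported on the curves $e_i$, and so
$D=C+\sum(k_i-n_i)e_i$.
Thus $k_i \ge n_i$ for all $i$, and the system has only one member.
The latter forces $\lambda=V/2+1$.
Permissibility now reads $\sum\ell_i(k_i) \le \sum\ell_i(n_i)$, whence $k_i=n_i$ for
all $i$.
But then $-K_{Y_0} \cdot C=V-\sum n_i\theta_i>0$, a contradiction.

\smallskip
\noindent (\ref{lem:bound}.2)
We have $\sum\theta_ik_i^2/n_i \le r\delta d^2+2$ by (\ref{lem:ell}.2).
We also have $\sum k_i\theta_i>r^2\delta d$ and $\sum n_i\theta_i<r^3\delta$. Hence
\begin{align*}
\sum\frac{\theta_i}{n_i}\Bigl(k_i-\frac{dn_i}{r}\Bigr)^2
<(r\delta d^2+2)-2r\delta d^2+r\delta d^2=2 .
\end{align*}
If $k_i \ge n_i+1$, then $k_i-dn_i/r \ge 1+n_i/r$ by (\ref{lem:bound}.1).
The $i$-th term on the left then exceeds $2\theta_i/r \ge 2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:several}}]
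Suppose that some $Y$ is weak Fano. Then $V-\sum n_i\theta_i=(-K_Y)^3>0$.
For a tuple as in (\ref{th:several}.3), Lemma \ref{lem:effective} gives
\begin{align*}
0 \le (-K_Y)^2 \cdot \Bigl(dH-\sum k_iE_i\Bigr)=r^2\delta d-\sum k_i\theta_i .
\end{align*}
So (\ref{th:several}.1) implies (\ref{th:several}.3).

Assume (\ref{th:several}.3). A curve on $Y_0$ which is negative on
$-K_{Y_0} \sim S_0$ lies in $S_0$. It is not one of the $e_i$, because $-K_{Y_0}$ is
ample over $X$.
By Proposition \ref{prop:curves} and Lemma \ref{lem:bound}, it gives a tuple
violating (\ref{th:several}.3).
Hence $-K_{Y_0}$ is nef, and it is big since its cube is positive.
Now (\ref{lem:general}.1) gives (\ref{th:several}.2), which implies
(\ref{th:several}.1).
\end{proof}

It remains to evaluate the criterion at one point.

\begin{Lemma}\label{lem:table}
Let $m=1$.

\smallskip
\noindent \textup{(\ref{lem:table}.1)}
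Each exceptional type has a permissible pair $(d;k)$ with $d<r$, $k \le n$,
$k\theta>r^2\delta d$ and $k/d=(n+1)/r$.\\
\textup{(\ref{lem:table}.2)}
Condition \textup{(\ref{th:several}.3)} holds exactly for the types in
\textup{(\ref{th:main}.4)}.
\end{Lemma}

\begin{proof}
(\ref{lem:table}.1)
For $r=2$ and $(a,b)=(\delta-1,\delta)$, take $(d;k)=(1;\delta)$.
Then $\ell(\delta)=\delta+1$ and $\delta\theta>4\delta$.
For $\bP^3$ and $(a,b)=(1,6)$, take $(1;2)$. Then $\ell(2)=3$ and $2\theta=49/3>16$.
For $\bP^3$ and $(a,b)=(7,8)$, take $(2;8)$. Then $\ell(8)=9$ and $8\theta=225/7>32$.

\smallskip
\noindent (\ref{lem:table}.2)
By (\ref{rem:main}.1) and (\ref{lem:table}.1), the condition fails outside the table.
For a type in the table, let $\kappa_d$ be the largest $k$ such that $(d;k)$ is
permissible. It suffices to show that $\kappa_d\theta \le r^2\delta d$ for
$1 \le d<r$. There is nothing to check when $r=1$.
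For fixed $a$, both $\theta$ and $\kappa_d$ are non-decreasing in $b$, so we need
only the largest $b$ in each entry. The definition of $\ell$ gives the following
values.
\begin{center}
\small
\begin{tabular}{|c|c|c||c|c|c||c|c|c|c|}
\hline
\multicolumn{3}{|c||}{$r=4$} & \multicolumn{3}{c||}{$r=3$} &
\multicolumn{4}{c|}{$r=2$}\\
\hline
$(a,b)$ & $\theta$ & $\kappa_1,\kappa_2,\kappa_3$ &
$(a,b)$ & $\theta$ & $\kappa_1,\kappa_2$ &
$\delta$ & $(a,b)$ & $\theta$ & $\kappa_1$\\
\hline
(1,5) & 36/5   & 2,3,5  & (1,5) & 36/5   & 2,4 & 5 & (1,4) & 25/4  & 3\\
(2,7) & 81/14  & 2,5,7  & (2,7) & 81/14  & 3,6 & 5 & (2,5) & 49/10 & 4\\
(3,8) & 121/24 & 3,6,9  & (3,7) & 100/21 & 3,7 & 5 & (3,5) & 64/15 & 4\\
(4,9) & 169/36 & 3,6,10 & (4,7) & 121/28 & 4,8 & 4 & (1,4) & 25/4  & 2\\
(5,9) & 196/45 & 3,7,10 & (5,7) & 144/35 & 4,8 & 4 & (2,3) & 25/6  & 3\\
(6,7) & 169/42 & 3,7,10 & (6,7) & 169/42 & 4,8 & 3 & (1,3) & 16/3  & 2\\
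      &        &        &       &        &     & 2 & (1,1) & 4     & 1\\
\hline
\end{tabular}
\end{center}
The bound $r^2\delta d$ equals $16d$, $18d$ and $4\delta$ in the three blocks
respectively, and it is satisfied in every row.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:weak}}]
The equivalences follow from Theorem \ref{th:several} and (\ref{lem:table}.2).
Take a type in the table. We have seen that $-K_{Y_0}$ is nef and big.
By Lemma \ref{lem:nonzero} and Proposition \ref{prop:curves}, it is strictly
positive on every curve in $S_0$.

We claim that $(-K_{Y_0})^2 \cdot D>0$ for every prime divisor $D \subset Y_0$.
This is clear for $D=S_0$ and for $D=E$.
Any other $D$ cuts out an effective $1$-cycle on $S_0$, which is non-zero because
$H \cdot D \cdot S_0>0$. The claim follows.

Let $Y$ be very general.
A prime divisor $D \neq E$ on $Y$ has class $dH-kE$ with $d \ge 1$ and $k \ge 0$.
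This class is effective on $Y_0$ by (\ref{lem:general}.2).
Hence $(-K_Y)^2 \cdot D>0$.
Thus $Y$ is a $\bQ$-factorial terminal weak Fano threefold of Picard number $2$
whose anticanonical morphism contracts no divisor.

The extremal ray not contracted by $f$ is therefore $K_Y$-negative or flopping.
The two-ray game (\cite[Section 2.2]{Co00}) consists of at most one flop, followed
by finitely many flips and by a $K$-negative contraction of divisorial or fibre
type. Flops and flips preserve terminal singularities, so this is a Sarkisov link.
\end{proof}


\section{Remaining Cases}\label{sec:rest}
In this section $m=1$. The following proposition completes the proof of
Theorem \ref{th:main}.

\begin{Proposition}\label{prop:rest}
Let $a \le b$ be coprime, and assume that the type is not in
\textup{(\ref{th:main}.4)}.
Then a very general $f$ of this type does not initiate a Sarkisov link.
\end{Proposition}

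We first reduce this to finding one nef divisor.

\begin{Lemma}\label{lem:reduce}
Proposition \textup{\ref{prop:rest}} holds for a given type if there is a positive
rational number $s$ with the following properties.

\smallskip
\noindent \textup{(\ref{lem:reduce}.1)}
Either $s=n/r$, or a positive multiple of $H-sE$ is effective on every blow-up of
this type.\\
\textup{(\ref{lem:reduce}.2)}
For $t=r\delta ab/(ns)$, the class $H-tE$ is nef on some blow-up of this type.
\end{Lemma}

\begin{proof}
Let $Y$ be very general. Then $H-tE$ is nef on $Y$ by (\ref{lem:general}.1).
Suppose that $f$ initiates a link, ending with $f' \colon Y' \to X'$.
Let $H'$ be the transform on $Y$ of the pull-back of an ample divisor on $X'$.

The classes $H$ and $H'$ are movable. On $Y$ and $Y'$ respectively, they are trivial
on a family of curves covering a divisor.
So they span the two boundary rays of the movable cone.
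For large $c$, the class $-K_Y+cH$ is ample on $Y$, and $-K_{Y'}+cH'$ is ample on
$Y'$. Therefore $-K_Y=\alpha H+\beta H'$ with $\alpha,\beta>0$.
In particular $-K_Y$ is big, and $H'$ is a positive multiple of $H-s'E$ for some
$s'>n/r$.

In both cases of (\ref{lem:reduce}.1), a multiple of $H-sE$ is now effective.
It meets a general member of a movable multiple of $H'$ in an effective $1$-cycle.
Hence
\begin{align*}
0 \le (H-tE) \cdot (H-sE) \cdot (H-s'E)
=\delta-\frac{tss'}{ab}=\delta\Bigl(1-\frac{rs'}{n}\Bigr)<0,
\end{align*}
which is absurd.
\end{proof}

The K3 surface supplies such divisors.
In the next lemma $a$ and $b$ need not be coprime.

\begin{Lemma}\label{lem:nef}
Let $n \le 18$. Assume that $s\theta \ge r^2\delta$, and that $k/d \le s$ for every
permissible $(d;k)$.
Then $H-tE$ is nef on $Y_0$ for $t=r\delta ab/(ns)$.
\end{Lemma}

\begin{proof}
The first assumption says that $t \le n/r$. Therefore
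\begin{align*}
H-tE \sim_\bQ \frac{t}{n}S_0+\Bigl(1-\frac{rt}{n}\Bigr)H
\end{align*}
is non-negative on the curves not contained in $S_0$. It is positive on $e$.
For any other curve $C \subset S_0$, Proposition \ref{prop:curves} gives
$(H-tE) \cdot C=r\delta(d-k/s) \ge 0$.
\end{proof}

Large weights are reached by monotonicity.

\begin{Lemma}\label{lem:mono}
Let $Y$ and $Y^\flat$ be the weighted blow-ups of $X$ in the same coordinates, with
weights $(1,a,b)$ and $(1,a^\flat,b^\flat)$, where $a^\flat \le a$ and
$b^\flat \le b$.
If $t \ge 0$ and $H-tE^\flat$ is nef on $Y^\flat$, then $H-tE$ is nef on $Y$.
\end{Lemma}

\begin{proof}
The class $H-tE$ is non-negative on the curves in $E$.
The strict transform of a curve $\Gamma \subset X$ meets $E$ with intersection number
\begin{align*}
\sum_q\min\Bigl\{\ord_qx,\ \frac{\ord_qy}{a},\ \frac{\ord_qz}{b}\Bigr\},
\end{align*}
where $q$ runs over the branches of $\Gamma$ at $P$.
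This number is non-increasing in $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:rest}}]
By (\ref{rem:main}.1), either the type is exceptional or $n\theta \ge V$.
We find the number $s$ of Lemma \ref{lem:reduce} in three cases.

\smallskip
\noindent (\ref{prop:rest}.1) \textit{The type is exceptional.}
Put $s=(n+1)/r$.
By (\ref{lem:table}.1) and Lemma \ref{lem:effective}, condition
(\ref{lem:reduce}.1) holds and $s\theta>r^2\delta$.

We compare the pairs $(\delta-1,\delta)$, $(1,6)$, $(7,8)$ with the larger pairs
$(\delta,\delta)$, $(1,7)$, $(8,8)$ respectively.
A pair $(d;k)$ permissible for the former is permissible for the latter, by the
monotonicity of $\ell$.
Each larger pair satisfies the assumption of Lemma \ref{lem:large}, and its sum
$n+1$ is divisible by $r$. Hence $k/d \le s$.
Lemma \ref{lem:nef} now gives (\ref{lem:reduce}.2).

\smallskip
\noindent (\ref{prop:rest}.2) \textit{$n\theta \ge V$ and $n \le 18$.}
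By Lemma \ref{lem:large}, every permissible pair with $k/d>n/r$ has $d<r$ and
$k \le n$. In particular there are finitely many of them.
Let $s$ be the maximum of $n/r$ and their ratios $k/d$.
Then (\ref{lem:reduce}.1) follows from Lemma \ref{lem:effective}.
Since $s\theta \ge n\theta/r \ge r^2\delta$, Lemma \ref{lem:nef} gives
(\ref{lem:reduce}.2).

\smallskip
\noindent (\ref{prop:rest}.3) \textit{$n \ge 19$.}
Put $s=n/r$, so that $t=r^2\delta/\theta$.
Let $n^\flat=18$ if $r=3$, and $n^\flat=16$ otherwise. Set
\begin{align*}
a^\flat=\min\{a,n^\flat/2\}, \qquad b^\flat=n^\flat-a^\flat .
\end{align*}
Then $a^\flat \le a$, $b^\flat \le b$ and $1 \le b^\flat/a^\flat \le b/a$.
The last inequality gives $\theta^\flat \le \theta$.

We have $n^\flat\theta^\flat \ge 64 \ge V$, and $r$ divides $n^\flat$.
So by Lemma \ref{lem:large}, every pair permissible for $(a^\flat,b^\flat)$ has
$k/d \le n^\flat/r$.
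By Lemma \ref{lem:nef}, the class $H-(r^2\delta/\theta^\flat)E^\flat$ is nef on some
blow-up with weights $(1,a^\flat,b^\flat)$.
Since $H$ is nef and $t \le r^2\delta/\theta^\flat$, so is $H-tE^\flat$.
Lemma \ref{lem:mono} gives (\ref{lem:reduce}.2).
\end{proof}


\end{document}
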